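\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{{\mathbb{Z}}}
\def\K{{\mathbb{K}}}
\def\A{{\mathcal{A}}}
\def\B{{\mathcal{B}}}
\def\C{{\mathcal{C}}}
\def\OS{{\overline S}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\fc{{\mathfrak c}}
\def\fd{{\mathfrak d}}
\def\fe{{\mathfrak e}}
\def\fm{{\mathfrak m}}
\def\fq{{\mathfrak q}}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Frac}{Frac}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\title[Cocircuit ideals and residue ideals]{Cocircuit ideals and the classification of residue ideals of hyperplane arrangements}
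\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we classify the residue ideals of hyperplane arrangements over an algebraically closed field. They are exactly the finite intersections of cylindrical primary ideals of height at least two. In particular, every Stanley--Reisner ideal of height at least two occurs, and so does every proper homogeneous ideal of finite colength in at least two variables. The main tool is an exact sequence that describes the logarithmic $1$-forms of an arbitrary arrangement by explicit ideals of height two. We also show that the largest projective dimension of the module of logarithmic $1$-forms for $n$ hyperplanes has order $\sqrt n$, and that restrictions of free arrangements attain the maximal projective dimension in every rank.
\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ be an arrangement of linear hyperplanes in a vector space $V$. The module $\Omega^1(\A)$ of logarithmic differential $1$-forms and its dual $D(\A)$ were introduced by K.~Saito \cite{Sa}, and $\A$ is called free if they are free modules. Free arrangements have a rich theory \cite{OT}. Much less is known about the structure of these modules when $\A$ is not free. Such modules cannot be avoided even in the study of free arrangements, because a restriction of a free arrangement need not be free \cite{ER,Di}.

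Recently, Abe and Murai \cite{AM} attached to each hyperplane $H\in\A$ an ideal, the residue ideal, which measures the difference between $\Omega^1(\A)$ and $\Omega^1(\A\setminus H)$. For a free arrangement it decides whether the restriction $\A^H$ is free. For a graphic arrangement it is a cover ideal, and this led them to describe the logarithmic modules of graphs by Stanley--Reisner theory \cite{AM,AM2}. They asked how far this picture extends, and which ideals can occur.

In this paper, we determine all residue ideals, and we extend the description by cover ideals to all arrangements.

Let us fix the notation. Let $\K$ be a field, $\ell=\dim_\K V$ and $S=\sym(V^*)$. We write $\alpha_H$ for a linear form defining a hyperplane $H$, and $Q(\A)=\prod_{H\in\A}\alpha_H$. The module $\Omega^1(\A)$ consists of the rational $1$-forms $\omega$ such that $Q(\A)\omega$ is regular and $Q(\A)\omega\wedge d\alpha_H$ is divisible by $\alpha_H$ for all $H\in\A$. It is graded by $\deg dx=0$ for $x\in V^*$. For $H\in \A$ and $\OS=S/(\alpha_H)$, the \textbf{residue ideal} $J_\A^H\subset\OS$ is the image of a suitably normalized residue map, so that there is an exact sequence
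\begin{equation}\label{eq:res}
0\longrightarrow\Omega^1(\A\setminus H)\longrightarrow\Omega^1(\A)\longrightarrow J_\A^H\longrightarrow 0 .
\end{equation}
See \S2 for details. Our results are as follows.

\subsection*{Classification of residue ideals}
For a subspace $X\subset H$, let $P_X\subset\OS$ be its ideal and let $T_X=\sym((H/X)^*)\subset\OS$. We say that a proper ideal of $\OS$ is \textbf{cylindrical along $X$} if it is generated by homogeneous elements of $T_X$ and contains a power of $P_X$. Such an ideal is $P_X$-primary. The results of \cite{AM} imply that every residue ideal is an intersection of cylindrical ideals. Our main theorem says that there is no further constraint.

\begin{theorem}[Theorem \ref{thm:class}]\label{intro1}
Let $\K$ be algebraically closed and let $H$ be a hyperplane in $V$. For an ideal $J\subset\OS$, the following conditions are equivalent.
\begin{itemize}
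\item[(1)] $J=J_\A^H$ for some arrangement $\A$ in $V$ containing $H$.
\item[(2)] $J$ is a finite intersection of ideals which are cylindrical along subspaces of codimension at least two in $H$.
\end{itemize}
\end{theorem}

Here the empty intersection is $\OS$. For example, every standard graded Artinian algebra is of the form $\OS/J_\A^H$, and hence embeds in the local cohomology of a module of logarithmic $1$-forms (Corollary \ref{cor:artin}). So these modules obey a form of Murphy's law in the spirit of \cite{Va}.

It was asked in \cite[\S8]{AM} whether the ideal of every subspace arrangement of codimension two is a residue ideal. We answer this affirmatively over every infinite field, and in all codimensions at least two (Corollary \ref{cor:radical}). We also obtain real arrangements whose residue ideals have embedded primes, which were sought in \cite[\S5.3]{AM}.

\subsection*{Logarithmic $1$-forms of arbitrary arrangements}
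Let $0\ne v\in V$, and put $\A_v=\{H\in\A\mid v\in H\}$ and $\C=\A\setminus\A_v$. We call a flat $X$ of $\A$ of codimension two \textbf{uncovered} if $v\notin X$ and the hyperplane $X+\K v$ does not belong to $\A$. For such a flat, let $\gamma_X$ be a linear form defining $X+\K v$, let $\mathfrak p_X\subset S$ be the ideal of $X$, and let $m_X$ be the number of hyperplanes of $\A$ containing $X$. We define
\[
I_v(\A)=\bigcap_{X\text{ uncovered}}\big((\gamma_X)+\mathfrak p_X^{\,m_X-1}\big).
\]
When $\K v$ is a flat, $\C$ is a cocircuit of the matroid of $\A$. For this reason we call $I_v(\A)$ a \textbf{cocircuit ideal}. Let $\A_v/v$ be the arrangement in $V/\K v$ induced by $\A_v$, and let $T=\sym((V/\K v)^*)$.

\begin{theorem}[Theorem \ref{thm:cocircuit}]\label{intro2}
For every arrangement $\A$ over any field and every $0\neq v\in V$, there is an exact sequence of graded $S$-modules
\[
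0\longrightarrow\Omega^1(\A_v/v)\otimes_TS\longrightarrow\Omega^1(\A)\longrightarrow I_v(\A)(\#\C)\longrightarrow0 .
\]
\end{theorem}

Thus $\Omega^1(\A)$ is always an iterated extension of $\ell$ explicit ideals. For a graphic arrangement and a coordinate vector $v$, the cocircuit ideal is a cover ideal. In rank three, the sheaf version of the sequence goes back to Faenzi and Vall\`es \cite{FV}. For general $v$, the ideal $I_v(\A)$ is closely related to the general residual used by Migliore and Nagel \cite{MN} to study Jacobian ideals. What we need is the surjectivity on the level of modules, in every rank and for every $v$.

\subsection*{Projective dimensions and Betti numbers}
One always has $\pd_S\Omega^1(\A)\le\ell-2$ for $\ell\geq2$. Abe and Murai observed that large values are hard to find in experiments. They asked for a reason, and whether the value $\ell-2$ is attained for $\ell\ge6$ \cite[\S5.3]{AM}. The next result answers both questions.

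\begin{theorem}[Theorems \ref{thm:bound} and \ref{thm:shi}]\label{intro3}
\begin{itemize}
\item[(1)] If $p=\pd_S\Omega^1(\A)\ge1$, then $\#\A\ge\binom{p+2}2$.
\item[(2)] For every $\ell\ge4$, there are a free arrangement $\A$ in $\mathbb Q^\ell$ and $H\in\A$ such that $\#(\A\setminus H)=(\ell-1)^2$, the ideal $J_\A^H$ is the graded maximal ideal, and
\[
\pd_S\Omega^1(\A\setminus H)=\ell-2,\qquad \pd_{\OS}\Omega^1(\A^H)=\ell-3 .
\]
\end{itemize}
\end{theorem}

Hence, in characteristic zero, the largest projective dimension for $n$ hyperplanes lies between $\lfloor\sqrt n\rfloor-1$ and $\sqrt{2n}$. Finally, we give a formula for the graded Betti numbers of $\Omega^1(\A_G)$ for a graph $G$ (Theorem \ref{thm:betti}), which solves the problem at the end of \cite[\S7]{AM}.

This paper is organized as follows. In \S2 we recall the facts on residue ideals that we use. In \S3 we prove Theorem \ref{intro2}. In \S4 we realize ideals generated by products of linear forms, together with their colon ideals, and in \S5 we deduce Theorem \ref{intro1}. Projective dimensions are studied in \S6 and graphic arrangements in \S7. In \S8 we state what remains open.

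\section{Preliminaries on residue ideals}

In this section, we recall the definition of residue ideals and the results of \cite{AM} that we need.

We write $L(\A)$ for the set of flats of $\A$, and $\A_X$ for the set of hyperplanes of $\A$ containing a subspace $X$. If $\A$ is free, then so is $\A_X$ \cite[Theorem 4.37]{OT}. A bar denotes the image in $\OS$.

A rational $1$-form $\omega$ is \textbf{logarithmic along $H$} if $\omega=r\,d\alpha_H/\alpha_H+\eta$, where the function $r$ and the form $\eta$ are regular at the generic point of $H$. In this case we put $\Res_H\omega=\overline r\in\Frac\OS$. The residue vanishes if and only if $\omega$ is regular along $H$. A rational $1$-form belongs to $\Omega^1(\A)$ if and only if it is logarithmic along each $H\in\A$ and regular along every other prime divisor. The residue ideal is
\[
J_\A^H=\frac{\overline{Q(\A\setminus H)}}{Q(\A^H)}\cdot\Res_H\Omega^1(\A).
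\]
It is an ideal of $\OS$, and \eqref{eq:res} is exact up to a shift of degrees (\cite{A14}, see \cite[\S2.1]{AM}). The \textbf{core} of $H$ is the set of those $L\in\A^H$ which lie on at least two hyperplanes of $\A\setminus H$.

\begin{theorem}[{Abe--Murai \cite[\S\S2--5]{AM}}]\label{thm:AM}
Let $H\in\A$ and $J=J_\A^H$.
\begin{itemize}
\item[(1)] Every associated prime of $\OS/J$ is of the form $P_X$, where $X\in L(\A^H)$ has codimension $h\ge2$ in $H$ and $J_{\A_X}^H\neq\OS$. Moreover, $\pd_S\Omega^1(\A_X\setminus H)=h-1$.
\item[(2)] For $X\in L(\A^H)$, the ideal $J_{\A_X}^H$ is generated by homogeneous elements of $T_X$. If $J=\bigcap Q_Y$ is a minimal primary decomposition, where $Q_Y$ is $P_Y$-primary, then $J_{\A_X}^H=\bigcap_{Y\supset X}Q_Y$.
\item[(3)] If $X$ is the intersection of the core of $H$, then $J=J_{\A_X}^H$.
\item[(4)] Let $\A$ be free with exponents $(1,d_2,\dots,d_\ell)$ and $\#\A\ge2$. Then $J$ is generated by $\ell-1$ homogeneous elements of degrees $\#\A-\#\A^H-d_i$, and $\pd_S\Omega^1(\A\setminus H)=\pd_{\OS}J$. One has $J=\OS$ if and only if $\A\setminus H$ is free. Also, there is an exact sequence
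\[
0\to\Omega^1(\A)\to\Omega^1(\A\setminus H)\to\Omega^1(\A^H)\to0 .
\]
\end{itemize}
\end{theorem}

The next lemma allows us to ignore normalizing factors.

\begin{lemma}\label{lem:norm}
Suppose that $\Res_H\Omega^1(\A)=\rho\,\fa$, where $0\neq\rho\in\Frac\OS$ and $\fa$ is an ideal of $\OS$ contained in no proper principal ideal. Then $J_\A^H=\fa$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:AM}(1), $J_\A^H$ is contained in no proper principal ideal either. The two ideals differ by a rational factor. Since $\OS$ is a unique factorization domain, this factor is a constant.
\end{proof}

\section{Cocircuit ideals}

In this section, we prove Theorem \ref{intro2} and use it to compute residue ideals. We keep the notation of the introduction and put $f=Q(\C)$.

\subsection{The exact sequence}

\begin{theorem}\label{thm:cocircuit}
The map $\omega\mapsto f\langle v,\omega\rangle$ sends $\Omega^1(\A)$ onto $I_v(\A)$. Its kernel is $\Omega^1(\A_v/v)\otimes_TS$.
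\end{theorem}

\begin{proof}
Write $S=T[z]$ with $z(v)=1$. We may assume that the hyperplanes of $\C$ are defined by $z-\beta_1,\dots,z-\beta_s$, where the $\beta_i\in T$ are distinct linear forms, possibly zero. For $g\in S$, consider the partial fraction decomposition
\[
\frac gf=q+\sum_{i=1}^s\frac{r_i}{z-\beta_i},\qquad q\in S,\quad r_i=\frac{g|_{z=\beta_i}}{\prod_{j\ne i}(\beta_i-\beta_j)}\in\Frac T,
\]
and define
\begin{equation}\label{eq:lift}
\omega_g=q\,dz+\sum_{i=1}^sr_i\,\frac{d(z-\beta_i)}{z-\beta_i}.
\end{equation}
Then $f\langle v,\omega_g\rangle=g$, and $\omega_g$ is logarithmic along the hyperplanes of $\C$. Its other poles lie on hyperplanes $\beta_i=\beta_j$.

We compute $\omega_g$ along a hyperplane $\gamma=0$, where $\gamma\in T$ is a non-zero linear form. Divide $\{1,\dots,s\}$ into blocks according to the class of $\beta_i$ modulo $\gamma$. For a block $B$ of size $k_B$, we can write $z-\beta_i=t_B-c_i\gamma$ for $i\in B$, with a linear form $t_B$ and distinct constants $c_i$. The monic polynomials $f_B=\prod_{i\in B}(t_B-c_i\gamma)$ are pairwise comaximal in $T_{(\gamma)}[z]$. Hence
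\[
\sum_{i\in B}\frac{r_i}{t_B-c_i\gamma}=\frac{g_B}{f_B}\qquad\text{with }g_B\in T_{(\gamma)}[t_B]\text{ of degree}<k_B .
\]
The coefficient $a_B$ of $t_B^{k_B-1}$ in $g_B$ equals $\sum_{i\in B}r_i$. Using $c_i\gamma=t_B-(t_B-c_i\gamma)$, we see that the block $B$ contributes
\[
\sum_{i\in B}r_i\frac{dt_B-c_i\,d\gamma}{t_B-c_i\gamma}=\frac{g_B}{f_B}\,dt_B-\Big(\frac{t_Bg_B}{f_B}-a_B\Big)\frac{d\gamma}\gamma
\]
to $\omega_g$. So $\omega_g$ is logarithmic along $\gamma=0$. Since $f_B\equiv t_B^{k_B}$ modulo $\gamma$, its residue is
\begin{equation}\label{eq:proper}
-\sum_B\frac{g_B-a_Bt_B^{k_B-1}}{t_B^{k_B-1}}\quad\bmod\gamma .
\end{equation}
As a rational function of $z$, this vanishes at infinity, and different blocks have different poles. Thus it is zero if and only if $g_B$ is divisible by $t_B^{k_B-1}$ modulo $\gamma$ for every $B$. We have $g\equiv g_B\cdot f/f_B$ modulo $f_B$, and $f/f_B$ is prime to $t_B$ modulo $\gamma$. Therefore
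\begin{equation}\label{eq:crit}
\omega_g\text{ is regular along }\gamma=0\iff g\in(\gamma,t_B^{k_B-1})\text{ for all }B .
\end{equation}

Suppose that the hyperplane $\gamma=0$ is not in $\A$. Then the blocks with $k_B\ge2$ correspond to the uncovered flats $X$ lying in this hyperplane. For such a block, $k_B=m_X$ and $(\gamma,t_B^{k_B-1})=(\gamma_X)+\mathfrak p_X^{m_X-1}$. So \eqref{eq:crit} shows that
\[
\omega_g\in\Omega^1(\A)\iff g\in I_v(\A).
\]
In particular, the image of our map contains $I_v(\A)$.

Conversely, let $\omega\in\Omega^1(\A)$. Since $\langle v,d\alpha_H\rangle=0$ for $H\in\A_v$, the function $g=f\langle v,\omega\rangle$ is a polynomial. The form $\eta=\omega-\omega_g$ is logarithmic along $\C$ and satisfies $\langle v,\eta\rangle=0$, so it has no pole along $\C$. Hence its coefficients lie in $(\Frac T)[z]$. Let $\gamma=0$ be a hyperplane containing $v$ which is not in $\A$. The residue of $\eta$ along it is a polynomial in $z$. It is also the negative of \eqref{eq:proper}, because $\omega$ is regular there. So it is zero, and $g\in I_v(\A)$ by \eqref{eq:crit}.

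Finally, if $\langle v,\omega\rangle=0$, then $\omega$ has no pole along $\C$. So the kernel consists of the forms in $\Omega^1(\A_v)$ without a $dz$ term. Expanding such a form in powers of $z$, we see that the kernel is $\Omega^1(\A_v/v)\otimes_TS$.
\end{proof}

Note that \eqref{eq:lift} turns generators of the cocircuit ideals along a flag into explicit generators of $\Omega^1(\A)$.

\subsection{First consequences}

\begin{cor}\label{cor:section}
Let $H\in\A$ and $v\notin H$. Suppose that the image of $I_v(\A)$ in $\OS$ is $\phi\,\fa$, where $0\neq\phi\in\OS$ and $\fa$ is contained in no proper principal ideal. Then $J_\A^H=\fa$.
\end{cor}

\begin{proof}
Normalize $\alpha_H(v)=1$. For $\omega\in\Omega^1(\A)$ and $g=f\langle v,\omega\rangle$, we have $\Res_H\omega=\overline g/\overline{(f/\alpha_H)}$. Now apply Theorem \ref{thm:cocircuit} and Lemma \ref{lem:norm}.
\end{proof}

\begin{cor}
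\begin{itemize}
\item[(1)] If $\A$ is free, then every cocircuit ideal of $\A$ is either $S$ or a Cohen--Macaulay ideal of height two.
\item[(2)] Let $\ell\ge4$ and let $\A_v$ be free, for example empty. Then $\pd_S\Omega^1(\A)=\ell-2$ if and only if $I_v(\A)\neq S$ and $\depth S/I_v(\A)=1$.
\end{itemize}
\end{cor}

\begin{proof}
In both cases, the kernel in Theorem \ref{thm:cocircuit} is free. In (1), this gives $\pd_SI_v(\A)\le1$. In (2), the modules $\Omega^1(\A)$ and $I_v(\A)$ have the same $\Tor_i^S(-,\K)$ for $i\ge2$. Since $I_v(\A)$ is $S$ or is unmixed of height two, both claims follow from the Auslander--Buchsbaum formula.
\end{proof}

\begin{example}
Let $\A_G$ be the graphic arrangement of a graph $G$, and let $v$ be the coordinate vector of a vertex $i$. The uncovered flats are $x_i=x_a=x_b$, where $a$ and $b$ are non-adjacent neighbors of $i$. So $I_v(\A_G)=\bigcap(x_a-x_i,x_b-x_i)$ is a cover ideal. Let $j$ be a neighbor of $i$. Setting $x_j=x_i$ and removing the common factor, we recover from Corollary \ref{cor:section} the formula of \cite[\S7.1]{AM} for the residue ideal along $x_i=x_j$.
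\end{example}

\section{Ideals generated by products of linear forms}

In this section, $\K$ is infinite and $H$ is a fixed hyperplane in $V$. We call a form \textbf{split} if it is a product of pairwise non-proportional linear forms. The constant $1$ is split.

\begin{lemma}\label{lem:realize}
Let $X_1,\dots,X_N$ be distinct subspaces of $V$ of codimension two. There are an arrangement $\A\ni H$ and a vector $v\notin H$ such that $I_v(\A)=\bigcap_i\mathfrak p_{X_i}$.
\end{lemma}

\begin{proof}
Let $\C$ consist of $H$, one general hyperplane through each $X_i\subset H$, and two general hyperplanes through each $X_i\not\subset H$. Then each $X_i$ lies on exactly two members of $\C$. Choose $v$ outside all members of $\C$, and outside all hyperplanes of the form $X+X'$, where $X,X'\in L(\C)$ have codimension two. Then the hyperplanes $X+\K v$ are distinct for distinct flats $X$ of codimension two. Let $\A$ be obtained from $\C$ by adding all of them except $X_1+\K v,\dots,X_N+\K v$.

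An uncovered flat lies on no member of $\A_v$, so it is a flat of $\C$. Hence the uncovered flats are $X_1,\dots,X_N$, and $m_{X_i}=2$ for all $i$.
\end{proof}

The next proposition is the source of all our examples. The ideal used in its proof is a lifting of a monomial ideal in the style of Hartshorne \cite{Ha}. The lifting is arranged so that some of its components lie inside $H$.

\begin{prop}\label{prop:stair}
Let $r\ge2$, and let $\psi_0,\psi_1,\dots,\psi_r\in\OS$ be forms such that $\psi_0\psi_1\cdots\psi_r$ is split and $\psi_1,\dots,\psi_r$ are not constant. Then there is an arrangement $\A\ni H$ with
\[
J_\A^H=(\psi_1,\dots,\psi_r):\psi_0 .
\]
\end{prop}

\begin{proof}
Write $S=\OS[w]$ with $w=\alpha_H$. For each linear factor $y$ of $\psi_1\cdots\psi_r$, take two lifts $a_y=y+s_yw$ and $b_y=y+t_yw$. For general constants $s_y$ and $t_y$, any three of the forms $a_y,b_y$ are linearly independent. Let $a_i$ and $b_i$ be the products of the $a_y$ and of the $b_y$ over the factors $y$ of $\psi_i$. Both reduce to $\psi_i$ modulo $w$.

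For $1\le k\le r$, let $I_k\subset S$ be the ideal of the union of the subspaces
\[
a_y=b_{y'}=0,\qquad y\mid\psi_i,\quad y'\mid\psi_j,\quad k<j\le i+1\le r .
\]
Then $I_r=S$. We claim that
\begin{equation}\label{eq:stair}
I_k=(a_k\cdots a_{r-1})+b_{k+1}I_{k+1}\qquad(k<r).
\end{equation}
The right-hand side is clearly contained in $I_k$. Let $h\in I_k$. The subspaces with $j=k+1$ form the zero set of $(a_k\cdots a_{r-1},b_{k+1})$. This complete intersection is generically reduced, hence radical. So $h=c\,a_k\cdots a_{r-1}+b_{k+1}h'$ for some $c,h'\in S$. On each subspace with $j>k+1$, the form $a_k\cdots a_{r-1}$ vanishes and $b_{k+1}$ does not vanish identically. Hence $h'\in I_{k+1}$, which proves \eqref{eq:stair}.

By \eqref{eq:stair}, the ideal $I_1$ is generated by
\[
g_k=(b_2\cdots b_k)(a_k\cdots a_{r-1})\qquad(1\le k\le r).
\]
Put $\phi=\psi_2\cdots\psi_{r-1}$ and $\fa=(\psi_1,\dots,\psi_r)$. Then $\overline{g_k}=\phi\psi_k$, so the image of $I_1$ in $\OS$ is $\phi\,\fa$.

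The ideal $I=I_1\cap(w,\psi_0)$ is again the ideal of a union of subspaces of codimension two. Since $w\in(w,\psi_0)$, and since $\phi$ and $\psi_0$ are coprime, its image in $\OS$ is
\[
\phi\,\fa\cap(\psi_0)=\phi\psi_0\,(\fa:\psi_0).
\]
By Lemma \ref{lem:realize}, we have $I=I_v(\A)$ for some $\A\ni H$ and $v\notin H$. The ideal $\fa:\psi_0$ contains the coprime forms $\psi_1$ and $\psi_2$. So the statement follows from Corollary \ref{cor:section}.
\end{proof}

\begin{example}
Let $\OS=\K[y_1,y_2,y_3]$, $\psi_0=1$ and $\psi_i=y_i$. We may take
\[
I=(y_1,y_2-w)\cap(y_2,w)\cap(y_2,y_3)=\big(y_1y_2,\ y_2(y_2-w),\ y_3(y_2-w)\big).
\]
This is the ideal of a chain of three lines in $\mathbb P^3$ whose middle line lies in $H$. Its image in $\OS$ is $y_2\cdot(y_1,y_2,y_3)$, so the residue ideal is $(y_1,y_2,y_3)$.
\end{example}

\section{Classification of residue ideals}

Most ideals are not generated by split forms. In this section, we show that every ideal in Theorem \ref{intro1}(2) nevertheless has the form required in Proposition \ref{prop:stair}.

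\subsection{Flexible ideals}
Let $\K$ be infinite. We say that a split form \textbf{avoids} a set $E$ of linear forms if none of its factors is proportional to a member of $E$. A non-zero ideal of a polynomial ring is \textbf{flexible} if, for every finite set $E$, it is generated by split forms avoiding $E$. A \textbf{linear prime} is an ideal generated by linear forms.

\begin{lemma}\label{lem:flex}
Consider a polynomial ring in at least two variables.
\begin{itemize}
\item[(1)] The unit ideal and the linear primes of height at least two are flexible. Sums, products and truncations $\fa_{\ge d}$ of flexible ideals are flexible.
\item[(2)] Let $\fa$ be a proper flexible ideal and let $\psi_0$ be split. Then $\fa=(\psi_1,\dots,\psi_r)$, where $r\ge2$ and $\psi_0\psi_1\cdots\psi_r$ is split.
\item[(3)] If $h$ and $h'$ are products of linear forms, then $\prod_{y\mid h,\,y'\mid h'}(y,y')\subset(h,h')$, where the factors $y$ and $y'$ are counted with multiplicity. In particular, every flexible ideal contains a product of linear primes of height two.
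\end{itemize}
\end{lemma}

\begin{proof}
(1) The statements on linear primes and on sums are clear. For a product $\fa\fb$, first choose finitely many generators of $\fa$ avoiding $E$. Then choose generators of $\fb$ avoiding $E$ and all the factors already used. Truncations are treated in the same way, using powers of the graded maximal ideal.

(2) Choose split forms $\psi_1,\psi_2,\dots\in\fa$ one at a time, so that $\psi_i\notin(\psi_1,\dots,\psi_{i-1})$ and $\psi_i$ avoids the factors of $\psi_0\cdots\psi_{i-1}$. This is possible until they generate $\fa$, and the process stops since the ring is Noetherian. We have $r\geq2$ because a proper principal ideal is not flexible.

(3) A generator of the product is obtained by choosing $y$ or $y'$ from each pair. If some factor $y$ is never chosen, then every factor $y'$ is chosen. So the generator is divisible by $h$ or by $h'$. The last statement follows from (2).
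\end{proof}

By Lemma \ref{lem:flex}(2) and Proposition \ref{prop:stair}, we obtain the following fact. The unit ideal is realized by $\A=\{H\}$.

\begin{cor}\label{cor:colon}
If $\fa\subset\OS$ is flexible and $\psi\in\OS$ is split, then $\fa:\psi$ is a residue ideal.
\end{cor}

This already settles the case of radical ideals.

\begin{cor}\label{cor:radical}
Let $\K$ be infinite. A radical ideal of $\OS$ is a residue ideal if and only if it is the ideal of a finite union of subspaces of codimension at least two in $H$.
\end{cor}

\begin{proof}
The only if part follows from Theorem \ref{thm:AM}(1). Let $J=P_1\cap\dots\cap P_k$ be an irredundant intersection of linear primes of height at least two, and put $\fa=P_1\cdots P_k$. The module $J/\fa$ is supported on the zero set of $\prod_{i<j}(P_i+P_j)$, so it is annihilated by a power of this ideal. No $P_i+P_j$ with $i<j$ is contained in one of $P_1,\dots,P_k$. Hence this power contains a split form $\psi$ lying in none of $P_1,\dots,P_k$. Then $J\subset\fa:\psi\subset J:\psi=J$, and Corollary \ref{cor:colon} applies.
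\end{proof}

\begin{example}
The ideal $(x,y)(x,y,z)=(x,y)\cap(x,y,z)^2$ is flexible. So it is the residue ideal of an arrangement in $\mathbb Q^4$, and it has an embedded prime.
\end{example}

\subsection{Prescribing one primary component}
From now on in this section, $\K$ is algebraically closed. The idea is to test membership in an ideal on a finite set of points, where every function with non-zero values is represented by a split form.

\begin{lemma}\label{lem:interp}
Let $c\ge2$, and let $\Gamma\subset\K^c$ be a finite set of non-zero, pairwise non-proportional vectors. Let $d>\#\Gamma$ and let $E$ be a finite set of linear forms. Then every function $\Gamma\to\K\setminus\{0\}$ is the restriction of a split form of degree $d$ avoiding $E$.
\end{lemma}

\begin{proof}
Choose two linear forms $s,t$ such that $(s:t)$ maps $\Gamma$ injectively to $\mathbb P^1$. The binary forms of degree $d$ in $s,t$ with the given values form an affine space $h_0+f_\Gamma\,\K[s,t]_{d-\#\Gamma}$, where $f_\Gamma$ defines the image of $\Gamma$. They have no roots in this image. At any other point of $\mathbb P^1$, having a root is one non-trivial linear condition, and having a double root is two independent conditions, since $d-\#\Gamma\geq1$. So a general member has simple roots and avoids $E$. It is split because $\K$ is algebraically closed.
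\end{proof}

\begin{lemma}\label{lem:local}
Let $T$ be a polynomial ring in $c\ge2$ variables with graded maximal ideal $\fm$. Let $\fa\subset T$ be flexible, let $\fq$ be a homogeneous $\fm$-primary ideal, and let $\psi$ be a non-zero form. There are a finite set $\Gamma\subset\mathbb P^{c-1}$ on which $\psi$ has no zero and an integer $D_0$ with the following property. For every form $\Psi$ of degree at least $D_0$ with no zero on $\Gamma$, there are a flexible ideal $\fb$ and an integer $M\geq1$ such that
\[
\fm^M\fa\subset\fb\subset\fa\qquad\text{and}\qquad\fb:\Psi=(\fa:\Psi)\cap\fq .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:flex}(3), $\fa$ contains a product $\fe=P_1\cdots P_e$ of linear primes of height two. Let $g_1,\dots,g_t$ be non-zero homogeneous generators of $\fq$, where $g_1$ has the smallest degree. Take $N$ with $\fm^N\subset\fq$. Choose a finite set $\Gamma$, disjoint from the zero sets of $\psi g_1\cdots g_t$ and of $\fe$, which lies on no hypersurface of degree less than $N$. Then its ideal $I_\Gamma$ is contained in $\fq$.

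Let $I'$ be the product of the ideals of the points of $\Gamma$. Since $\fa$ has no zero on $\Gamma$, the ideals $\fa I'$ and $\fa\cap I_\Gamma$ define the same sheaf on $\mathbb P^{c-1}$. Choose $D_0>e+\#\Gamma$ so that they agree in all degrees at least $D_0$.

Given $\Psi$, put
\[
\fd=\Psi\fq+I_\Gamma,\qquad D=\deg\Psi+\deg g_1,\qquad\fb=(\fa\cap\fd)_{\ge D}.
\]
The ideal $\fd$ is $\fm$-primary, so $\fm^M\fa\subset\fb$ for large $M$. Since $\Psi$ is a non-zero divisor modulo $I_\Gamma$, we have $\fd:\Psi=\fq+I_\Gamma=\fq$. Every non-zero form in $\fq$ has degree at least $\deg g_1$. Hence $\fb:\Psi=(\fa:\Psi)\cap\fq$.

It remains to prove that $\fb$ is flexible. Fix a finite set $E$ and vectors representing the points of $\Gamma$.

Suppose first that $c\ge3$. Then $I'$ is flexible, and so is $(\fa\cap I_\Gamma)_{\ge D}=(\fa I')_{\ge D}$. Take a general linear form in each $P_j$, and let $\tau\in\fa$ be their product. It is split, avoids $E$, and has no zero on $\Gamma$. By Lemma \ref{lem:interp}, there is a split form $\tau_i$ of degree $\deg(\Psi g_i)-e$ which agrees with $\Psi g_i/\tau$ on $\Gamma$ and avoids both $E$ and the factors of $\tau$. Then $\tau\tau_i\in\fa$ and $\tau\tau_i\equiv\Psi g_i$ modulo $I_\Gamma$. It follows that
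\[
\fb=(\tau\tau_1,\dots,\tau\tau_t)+(\fa\cap I_\Gamma)_{\ge D}.
\]
So $\fb$ is generated by split forms avoiding $E$.

Suppose next that $c=2$. Then $\fe=\fm^e$, so $\fb=\fd_{\ge D}$. For $d\ge D$, the space $\fd_d$ contains a multiple of $\Psi g_1$ with no zero on $\Gamma$. It also contains every form of degree $d$ with the same values on $\Gamma$. By Lemma \ref{lem:interp}, it contains a split form avoiding $E$. In two variables, such forms make up an open subset of $\fd_d$. So they span $\fd_d$.
\end{proof}

\subsection{Proof of the main theorem}
We use the following standard facts. Let $X\subset H$ be a subspace, so that $\OS$ is a polynomial ring over $T_X$. Extension of ideals from $T_X$ to $\OS$ commutes with finite intersections and colon ideals. If $\fb\subset T_X$ is homogeneous, then all associated primes of $\OS/\fb\OS$ are contained in $P_X$. Hence elements outside $P_X$ are non-zero divisors modulo $\fb\OS$, and $\fb\OS_{P_X}\cap T_X=\fb$.

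\begin{prop}\label{prop:algebra}
Let $J\subset\OS$ be a finite intersection of ideals which are cylindrical along subspaces of codimension at least two in $H$. Then $J=\fa:\psi$ for a flexible ideal $\fa$ and a split form $\psi$.
\end{prop}

\begin{proof}
Write $J=Q_1\cap\dots\cap Q_k$, where $Q_i$ is cylindrical along $X_i$. We may assume that the $X_i$ are distinct and that $\dim X_1\ge\dots\ge\dim X_k$. We use induction on $k$. For $k=0$, take $\fa=\OS$ and $\psi=1$.

Let $k\ge1$. By induction,
\[
J_0:=Q_1\cap\dots\cap Q_{k-1}=\fa_0:\psi_0
\]
with $\fa_0$ flexible and $\psi_0$ split. Put $T=T_{X_k}$ and $P=P_{X_k}$, and write $Q_k=\fq\OS$ with $\fq\subset T$. By our ordering, $P\not\subset P_{X_i}$ for $i<k$. For a split form $\sigma$, write $\sigma=\sigma'\sigma''$, where $\sigma'\in T$ is the product of the factors lying in $P$.

We first localize $\fa_0$. Let $\fa'=\fa_0\OS_P\cap T$. If $\sigma_1,\dots,\sigma_r$ are split generators of $\fa_0$, then $\fa'=(\sigma_1',\dots,\sigma_r')$. So $\fa'$ is flexible and $\fa_0\subset\fa'\OS$. Also, $h\fa'\subset\fa_0$ for $h=\sigma_1''\cdots\sigma_r''$. A second set of generators, avoiding all factors of the first, gives a second such form $h'$ prime to $h$. By Lemma \ref{lem:flex}(3), there is a product $\fc=P_1\cdots P_e$ of linear primes of height two, possibly empty, such that
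\[
\fc\,\fa'\subset\fa_0\qquad\text{and}\qquad P_j\not\subset P\ \text{ for all }j .
\]

Next, we apply Lemma \ref{lem:local} to $\fa'$, $\fq$ and $\psi_0'$. Let $\chi$ be a product of $D_0$ general linear forms of $T$. Then $\psi_0\chi$ is split, $\chi$ has no zero on $\Gamma$, and $\chi\notin P_{X_i}$ for $i<k$. With $\Psi=\psi_0'\chi$, we obtain a flexible ideal $\fb\subset T$ and an integer $M$ such that
\[
\fm_T^M\fa'\subset\fb\subset\fa'\qquad\text{and}\qquad\fb:\psi_0'\chi=(\fa':\psi_0'\chi)\cap\fq .
\]
Put $\fa_1=\fa_0\cap\fb\OS$. We have $\fa_0:\psi_0\chi=J_0:\chi=J_0$. Since $\psi_0''\notin P$, we also have
\[
\fb\OS:\psi_0\chi=(\fa'\OS:\psi_0\chi)\cap Q_k .
\]
Here $\fa'\OS:\psi_0\chi$ contains $\fa_0:\psi_0\chi=J_0$. Therefore
\begin{equation}\label{eq:a1}
\fa_1:\psi_0\chi=J_0\cap Q_k=J .
\end{equation}

Finally, we replace $\fa_1$ by a flexible ideal. Put $\fa=P^M\fa_0+\fc\,\fb$. It is flexible by Lemma \ref{lem:flex}(1), and
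\begin{equation}\label{eq:sandwich}
(P^M+\fc)\,\fa_1\subset\fa\subset\fa_1 .
\end{equation}
The ideal $P^M+\fc$ contains $\prod_j(P+P_j)^M$, and no $P+P_j$ is contained in any $P_{X_i}$ with $i\le k$. So a product of general linear forms from the ideals $P+P_j$ gives a form $\chi_1\in P^M+\fc$ such that $\psi=\psi_0\chi\chi_1$ is split and $\chi_1\notin P_{X_i}$ for all $i\le k$. By \eqref{eq:a1} and \eqref{eq:sandwich},
\[
J=\fa_1:\psi_0\chi\ \subset\ \fa:\psi\ \subset\ \fa_1:\psi=J:\chi_1=J .
\]
This completes the induction.
\end{proof}

\begin{theorem}\label{thm:class}
Let $\K$ be algebraically closed. An ideal $J\subset\OS$ is the residue ideal along $H$ of an arrangement in $V$ if and only if it is a finite intersection of ideals which are cylindrical along subspaces of codimension at least two in $H$.
\end{theorem}

\begin{proof}
The if part follows from Proposition \ref{prop:algebra} and Corollary \ref{cor:colon}.

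Conversely, let $J=J_\A^H=\bigcap Q_X$ be a minimal primary decomposition. By Theorem \ref{thm:AM}(1), each $X$ has codimension at least two. Choose $N$ with $P_X^N\subset Q_X$ for all $X$. By Theorem \ref{thm:AM}(2), the ideal $J_{\A_X}^H+P_X^N$ is cylindrical along $X$, and it lies between $J$ and $Q_X$. So $J$ is the intersection of these ideals.
\end{proof}

\begin{cor}\label{cor:artin}
Let $\K$ be algebraically closed and $\ell\ge3$. For every homogeneous ideal $\fq\subset\OS$ of finite colength, there is an arrangement $\B$ in $V$ such that $\OS/\fq$ is, up to a shift, a graded submodule of $H^2_{\fm_S}(\Omega^1(\B))$.
\end{cor}

\begin{proof}
Take $\A$ with $J_\A^H=\fq$, and let $\B=\A\setminus H$. Since $\Omega^1(\A)$ is reflexive, $H^1_{\fm_S}(\Omega^1(\A))=0$. So \eqref{eq:res} embeds $H^1_{\fm_S}(\fq)\cong\OS/\fq$ in $H^2_{\fm_S}(\Omega^1(\B))$.
\end{proof}

\section{Projective dimensions}

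The arrangements constructed above have many hyperplanes. In this section, we show that many hyperplanes are necessary for a large projective dimension, and we give examples that are within a factor of two of our bound.

\subsection{An upper bound}
The field $\K$ is arbitrary. For $H\in\A$, let $\rho(\A,H)$ be the codimension in $H$ of the intersection of the core of $H$. The argument below is modelled on the deletion arguments used for the regularity of edge ideals, see for example \cite{DHS}.

\begin{lemma}\label{lem:count}
If $\A\ne\varnothing$ and $\rho(\A,H)\ge p$ for all $H\in\A$, then $\#\A\ge\binom{p+2}2$.
\end{lemma}

\begin{proof}
We use induction on $p$, the case $p=0$ being clear. Let $p\ge1$ and $H\in\A$. The core of $H$ has at least $p$ members. Hence $\A^H\ne\varnothing$ and $\#\A-\#\A^H\ge p+1$.

Let $L\in\A\setminus H$, and let $Y$ be a member of the core of $L$. Thus $Y$ lies on at least three hyperplanes of $\A$. If $Y\not\subset H$, then these hyperplanes have distinct intersections with $H$, so $Y\cap H$ belongs to the core of $L\cap H$ in $\A^H$. If $Y\subset H$, then $Y=L\cap H$. Therefore the intersection of the core of $L\cap H$ is contained in the intersection of $H$ with all members of the core of $L$. This gives $\rho(\A^H,L\cap H)\ge p-1$. By induction,
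\[
\#\A\ge p+1+\binom{p+1}2=\binom{p+2}2 .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:bound}
If $p=\pd_S\Omega^1(\A)\ge1$, then $\#\A\ge\binom{p+2}2$. In particular, if a residue ideal of $\A$ has an associated prime of height $h$, then $\#\A>\binom{h+1}2$.
\end{theorem}

\begin{proof}
Arrangements with at most two hyperplanes are free, which settles the case $p=1$. Let $p\ge2$, and let $\B\subset\A$ be minimal with $\pd_S\Omega^1(\B)\ge p$. For $H\in\B$, the sequence \eqref{eq:res} and minimality give $\pd_SJ_\B^H\ge p$. So $\pd_{\OS}J_\B^H\ge p-1\geq1$.

By Theorem \ref{thm:AM}(2) and (3), $J_\B^H$ is extended from a polynomial ring in $\rho(\B,H)$ variables. Hence $\pd_{\OS}J_\B^H\le\rho(\B,H)-1$. Thus $\rho(\B,H)\ge p$ for all $H\in\B$, and Lemma \ref{lem:count} applies to $\B$.

The last statement follows from the first one and Theorem \ref{thm:AM}(1).
\end{proof}

\subsection{Restrictions of free arrangements}
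Let $\K$ have characteristic zero and let $\ell\ge3$. Let $V^*$ be the $\ell$-dimensional space spanned by $z$ and the differences of $x_1,\dots,x_\ell$. Extend the indices to $\Z$ by $x_{i+\ell}=x_i-z$, and define
\[
\B=\{z=0\}\cup\{x_i=x_j\mid 0<j-i\le\ell-2\},\qquad H_i=\{x_i=x_{i+\ell-1}\}\quad(i\in\Z/\ell\Z).
\]
Then $\#\B=1+\ell(\ell-2)=(\ell-1)^2$.

The arrangement $\B\cup\{H_1\}$ is obtained from the cone over the Shi arrangement, which consists of $z=0$ and of $x_i-x_j\in\{0,z\}$ for $1\le i<j\le\ell$, by deleting the hyperplanes $x_i-x_{i+1}=z$ for $1\le i<\ell$. By a theorem of Abe and Terao \cite{AT}, it is free with exponents $(1,\ell-1,\dots,\ell-1)$. See also \cite{Ath}.

\begin{theorem}\label{thm:shi}
Let $H=H_1$ and $\A=\B\cup\{H\}$. Then $J_\A^H=\fm_{\OS}$ and $\pd_S\Omega^1(\B)=\ell-2$. If $\ell\ge4$, then $\pd_{\OS}\Omega^1(\A^H)=\ell-3$.
\end{theorem}

\begin{proof}
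On $H=\{x_1=x_\ell\}$, the hyperplanes $z=0$ and $x_1-x_\ell=z$ have the same restriction. So do $x_1=x_j$ and $x_j=x_\ell$ for $1<j<\ell$. There are no other coincidences, so $\#\A-\#\A^H=\ell$. By Theorem \ref{thm:AM}(4), $J_\A^H$ is generated by linear forms. In particular, it is a proper prime ideal.

The substitution $x_i\mapsto x_{i+1}$ fixes $\B$ and permutes the $H_i$ cyclically. Hence $\B\cup\{H_i\}$ is free for every $i$. The forms $x_i-x_{i+\ell-1}$ for $1\leq i\leq\ell$ have sum $(\ell-1)z$, so they span $V^*$. Thus a non-zero flat $X\in L(\A^H)$ is not contained in some $H_i$, and
\[
\A_X\setminus H=\B_X=(\B\cup\{H_i\})_X
\]
is free. Since $\A_X$ is also free, $J_{\A_X}^H=\OS$ by Theorem \ref{thm:AM}(4). By Theorem \ref{thm:AM}(1), we conclude that $J_\A^H=\fm_{\OS}$. Hence $\pd_S\Omega^1(\B)=\pd_{\OS}\fm_{\OS}=\ell-2$.

If $\ell\ge4$, the exact sequence in Theorem \ref{thm:AM}(4) gives $\pd_S\Omega^1(\A^H)=\ell-2$. This is equivalent to the last statement.
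\end{proof}

So Orlik's conjecture on restrictions of free arrangements fails by the largest possible margin in every rank $\ell\geq4$. The examples of this kind recorded in \cite[\S5.3]{AM} have rank four and five.

\section{Betti numbers of graphic arrangements}

Let $G$ be a graph on $[\ell]=\{1,\dots,\ell\}$, and let $\A_G$ be its graphic arrangement in $\K^\ell$. For $d\ge0$, let $N_d(G)$ be the order complex of the poset of cliques of $G$ with more than $d$ vertices. Up to homotopy, these are the higher nerves of the clique complex studied in \cite{DD}.

Put $R=\K[x_i-x_j\mid i<j]$ and $x^F=\prod_{i\in F}x_i$. Let $M(G)$ be the ideal of $S/(x^{[\ell]})$ generated by the monomials $x^{[\ell]\setminus F}$, where $F$ is a non-empty clique. Abe and Murai \cite[\S7.3]{AM} proved that
\begin{equation}\label{eq:AMiso}
\Omega^1(\A_G)\cong M(G)(\ell-1)\otimes_RS .
\end{equation}

\begin{theorem}\label{thm:betti}
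We have $\Tor_i^S(\Omega^1(\A_G),\K)_j=0$ for $j>0$, and
\[
\Tor_i^S(\Omega^1(\A_G),\K)_{-d}\cong H_i(N_d(G);\K)\qquad(d\ge0),
\]
where $H_i$ denotes unreduced homology.
\end{theorem}

\begin{proof}
For a non-empty clique $F$, let $M_F=(x^{[\ell]\setminus F})/(x^{[\ell]})$. Up to a shift, this is $S/(x^F)$, so it is a free $R$-module. We have $M_F\subset M_{F'}$ for $F\subset F'$. Consider the complex
\[
C_i=\bigoplus_{F_0\subsetneq\dots\subsetneq F_i}M_{F_0}
\]
with the simplicial differential, where the sum is over chains of non-empty cliques.

Let $x^a$ be a monomial and let $Z=\{i\mid a_i=0\}$. Then $x^a$ is a non-zero element of $M_F$ if and only if $\varnothing\ne Z\subset F$. So for $Z\neq\varnothing$, the multidegree $a$ part of $C_\bullet$ is the chain complex of the poset of cliques containing $Z$. This poset has a least element if $Z$ is a clique, and is empty otherwise. Hence $C_\bullet$ is a free resolution of $M(G)$ over $R$.

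Tensoring with $\K$ over $R$ identifies all variables with one variable $x$. It turns $M_F$ into $(x^{\ell-\#F})/(x^\ell)$, compatibly with the inclusions. The component of degree $\ell-1-d$ of this module is $\K$ if $0\le d<\#F$, and is zero otherwise. So the component of $C_\bullet\otimes_R\K$ of degree $\ell-1-d$ is the chain complex of $N_d(G)$ for $d\ge0$, and is zero for $d<0$. Now use \eqref{eq:AMiso}.
\end{proof}

\section{Concluding remarks and questions}

\subsection*{Free arrangements}
Theorem \ref{thm:class} does not remain true if $\A$ is required to be free, even for reduced Cohen--Macaulay ideals of height two. Indeed, by Theorem \ref{thm:AM}(4), a residue ideal of a free arrangement of rank four needs at most three generators, while the ideal of six general points in $\mathbb P^2$ needs four. Adding variables does not help, by Theorem \ref{thm:AM}(2). So the free version of the question in \cite[\S8]{AM} has a negative answer. We have not solved the following problem.

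\begin{problem}
Classify the residue ideals of free arrangements.
\end{problem}

Our results also do not give a combinatorial criterion for the freeness of a restriction. Nor do they decide Terao's conjecture over $\mathbb C$. That conjecture was recently shown to fail over $\mathbb F_{121}$ \cite{Ts}.

\subsection*{The sharp constant}
Theorems \ref{thm:bound} and \ref{thm:shi} differ by a factor of about two in the number of hyperplanes.

\begin{question}
Does $\pd_S\Omega^1(\A)=p\ge1$ imply $\#\A\ge(p+1)^2$?
\end{question}

\subsection*{Local cohomology}
Corollary \ref{cor:artin} realizes every graded Artinian algebra as a submodule of a local cohomology module. We do not know whether one can prescribe the whole module.

\begin{question}
Let $\ell\ge4$. Is every graded $S$-module of finite length isomorphic, up to a shift, to $H^2_{\fm_S}(\Omega^1(\A))$ for some arrangement $\A$?
\end{question}

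\end{document}
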